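\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\LL}{\log\log}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf Precise rates in the law of the iterated logarithm\\ for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\sc Abstract.}\quad Let $S_n$ be the partial sums of independent copies of $X$, and let $a>-1$, $b>-1/2$. We prove that
$$\sum_{n=1}^\infty\frac{(\log n)^a(\LL n)^b}{n}\pr\big\{|S_n|\ge\epsilon\sigma\sqrt{2n\LL n}\big\}$$
has the same asymptotics, as $\epsilon\searrow\sqrt{1+a}$, as in the normal case if and only if $\ep X=0$, $\ep X^2=\sigma^2$, $\ep[X^2(\log|X|)^a(\LL|X|)^{b-1}]<\infty$ and $\ep X^2I\{|X|>t\}=o(1/\LL t)$. This closes the gap between the two halves of a theorem of Zhang (2006). We then remove the moment assumptions. For every nondegenerate $X$, with an explicit centering and an explicit norming $c_n$, the normal asymptotics hold if $\sum(\log n)^a(\LL n)^b\pr(|X|>c_n)<\infty$, and otherwise the series diverges for all $\epsilon$. We also treat maxima, the endpoint $b=-1/2$, the constant term of the expansion, and Hilbert space valued summands.

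\bigskip
{\bf Keywords:} precise asymptotics, law of the iterated logarithm, infinite variance, nonuniform normal approximation, Tauberian theorem.

\bigskip
{\bf AMS subject classification:} Primary 60F15, Secondary 60G50, 60B12.

\section{Introduction and main results.}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed, with values in $\mathbb R$ or in a real separable Hilbert space $(H,|\cdot|)$. Write $S_n=X_1+\cdots+X_n$, $M_n=\max_{k\le n}|S_k|$, $\log x=\ln(x\vee e)$ and $\phi(n)=\sqrt{2n\LL n}$. To handle sums and maxima together, fix $\nu\in\{1,2\}$ and put
$$T_n=|S_n|\ \text{ if }\nu=1,\qquad T_n=M_n\ \text{ if }\nu=2 .$$
For $a>-1$ and real $b$ let
$$r=1+a,\qquad s=\epsilon^2-r,\qquad w_n=n^{-1}(\log n)^a(\LL n)^b .$$
Throughout, $a_n(\epsilon)$ is a perturbation such that, for some real $\tau$,
\begin{equation}\label{pert}
a_n(\epsilon)\LL n\to\tau\quad\text{as }n\to\infty\text{ and }\epsilon\searrow\sqrt r .
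\end{equation}
A precise rate in the law of the iterated logarithm (LIL) describes the growth, as $\epsilon\searrow\sqrt r$, of
$$\Lambda(\epsilon)=\sum_{n=1}^\infty w_n\pr\big\{T_n\ge\sigma\phi(n)(\epsilon+a_n(\epsilon))\big\},\qquad 0<\sigma<\infty .$$
Put
$$A=\frac{\nu e^{-2\tau\sqrt r}}{\sqrt{\pi r}},\qquad J_\beta(s)=\Gamma(\beta)s^{-\beta}\ \ (\beta>0),\qquad J_0(s)=\ln(1/s).$$
We start from two results for real $X$, due to Gut and Sp\u ataru (2000) and to Zhang (2006), respectively.

\pf{Theorem A} {\it If $\ep X=0$, $\ep X^2=\sigma^2$ and $\ep[X^2(\LL|X|)^{1+\delta}]<\infty$ for some $\delta>0$, then $\sum n^{-1}\pr\{|S_n|\ge\epsilon\sigma\phi(n)\}\sim(\epsilon^2-1)^{-1/2}$ as $\epsilon\searrow1$.}

\pf{Theorem B} {\it Let $b>-1/2$. If
\begin{equation}\label{mom}
\ep X=0,\quad\ep X^2=\sigma^2,\quad\ep\big[X^2(\log|X|)^a(\LL|X|)^{b-1}\big]<\infty
\end{equation}
and
\begin{equation}\label{tail}
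\lim_{t\to\infty}(\LL t)\,\ep X^2I\{|X|>t\}=0,
\end{equation}
then $\Lambda(\epsilon)\sim AJ_{b+1/2}(s)$. In the other direction, this relation implies (\ref{mom}), and it implies (\ref{tail}) with $\liminf$ in place of $\lim$.}

\medskip
The case $a=0$, $0\le b\le1$ had been studied by Li, Wang and Rao (1992). Zhao (2006) obtained the limit for $|S_n|$ under a stronger moment condition, and Huang and Zhang (2005) treated the law of the single logarithm in Hilbert space.

Theorem B does not decide whether (\ref{tail}) is necessary. It gives no rate when (\ref{tail}) fails, and it does not cover the LIL with infinite variance of Feller (1968), Klass (1976) and Einmahl and Li (2005). Our first two theorems address these points. For real $X$ put
$$G(y)=\ep X^2I\{|X|>\exp(e^y)\},\qquad f(y)=\exp\{-ryG(y)/\sigma^2\},\qquad y\ge1 .$$

\begin{theorem}\label{th1}
Let $X$ be any real random variable, $\beta=b+1/2\ge0$ and $0<\kappa<\infty$. Then
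\begin{equation}\label{rate}
\Lambda(\epsilon)\sim\kappa AJ_\beta(s)\quad\text{as }\epsilon\searrow\sqrt r
\end{equation}
if and only if (\ref{mom}) holds and
\begin{equation}\label{flim}
\lim_{y\to\infty}f(y)=\kappa\ \text{ when }\beta>0,\qquad
\lim_{y\to\infty}\frac1{\ln y}\int_1^y\frac{f(u)}u\,du=\kappa\ \text{ when }\beta=0 .
\end{equation}
In particular, the conclusion of Theorem B is equivalent to (\ref{mom}) and (\ref{tail}) together.
\end{theorem}

Now let $X$ be real and nondegenerate, with no other restriction. The function $g(c)=\ep[1\wedge(X_1-X_2)^2/c^2]$ is continuous and decreases from $\pr(X_1\ne X_2)$ to $0$, strictly once it is below its initial value. So for all $n$ from some $n_0$ on there is a unique $c_n>0$ with
\begin{equation}\label{cn}
c_n^2=n\LL n\cdot\ep\big[(X_1-X_2)^2\wedge c_n^2\big].
\end{equation}
Put $c_n=c_{n_0}\sqrt{n/n_0}$ for $n<n_0$. For this or any other norming sequence, let $\mu_n=\ep XI\{|X|\le c_n\}$, and let $\overline T_n$ be $|S_n-n\mu_n|$ if $\nu=1$ and $\max_{k\le n}|S_k-k\mu_n|$ if $\nu=2$.

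\begin{theorem}\label{th2}
Let $X$ be any nondegenerate real random variable, let $b\ge-1/2$, and define $c_n$ by (\ref{cn}). If
\begin{equation}\label{jump}
\sum_{n=1}^\infty nw_n\pr(|X|>c_n)<\infty,
\end{equation}
then
\begin{equation}\label{univ}
\sum_{n=1}^\infty w_n\pr\big\{\overline T_n\ge c_n(\epsilon+a_n(\epsilon))\big\}\sim AJ_{b+1/2}(s)\quad\text{as }\epsilon\searrow\sqrt r .
\end{equation}
If (\ref{jump}) fails, then $\sum w_n\pr\{\overline T_n\ge\epsilon c_n\}=\infty$ for every $\epsilon>0$. When $S_n/c_n\to0$ in probability, both statements also hold with $T_n$ in place of $\overline T_n$.
\end{theorem}

For a covariance operator $R$, let $W$ be a Wiener process such that $W(1)$ has covariance $R$. Put $V(R)=|W(1)|$ if $\nu=1$ and $V(R)=\sup_{u\le1}|W(u)|$ if $\nu=2$. On the real line write
$$\Psi(x)=\pr\{V(1)\ge x\},\qquad\Lambda_0(\epsilon)=\sum_{n=1}^\infty w_n\Psi\big((\epsilon+a_n(\epsilon))\sqrt{2\LL n}\big).$$
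The next theorem says when the series agrees with $\Lambda_0$ up to a constant term.

\begin{theorem}\label{th3}
Let $X$ be real and satisfy (\ref{mom}), and let $b\ge-1/2$ and $a_n(\epsilon)\equiv0$. As $\epsilon\searrow\sqrt r$, the difference $\Lambda(\epsilon)-\Lambda_0(\epsilon)$ has a finite limit if $\ep[X^2(\LL|X|)^{b+3/2}]<\infty$, and it tends to $-\infty$ otherwise.
\end{theorem}

Suppose next that $X$ is $H$-valued, $\ep X=0$ and $0<\ep|X|^2<\infty$. Let $\sigma^2=\lambda_1=\cdots=\lambda_d>\lambda_{d+1}\ge\cdots$ be the eigenvalues of its covariance, completed by zeros if necessary. Let $E$ be the eigenspace of $\sigma^2$ and $d\theta$ the uniform distribution on its unit sphere. We extend the definitions of $A$ and $f$ by
\begin{gather*}
A=\nu e^{-2\tau\sqrt r}\,\frac{r^{d/2-1}}{\Gamma(d/2)}\,K,\qquad K=\prod_{j>d}(1-\lambda_j/\sigma^2)^{-1/2},\\
f(y)=\int\exp\Big\{-\frac{ry}{\sigma^2}\,\ep\langle X,\theta\rangle^2I\{|X|>\exp(e^y)\}\Big\}\,d\theta .
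\end{gather*}

\begin{theorem}\label{th4}
In this setting let $\beta=b+d/2\ge0$. If
\begin{equation}\label{momH}
\ep\big[|X|^2(\log|X|)^a(\LL|X|)^{b-1}\big]<\infty,
\end{equation}
then
\begin{equation}\label{lap}
\Lambda(\epsilon)=A\int_1^\infty y^{\beta-1}e^{-sy}f(y)\,dy+o(J_\beta(s))\quad\text{as }\epsilon\searrow\sqrt r .
\end{equation}
For $0\le\kappa<\infty$, we have $\Lambda(\epsilon)/J_\beta(s)\to\kappa A$ if and only if (\ref{momH}) and (\ref{flim}) hold. When $\beta>0$ and $\kappa=1$, (\ref{flim}) means that $\ep\langle X,\theta\rangle^2I\{|X|>t\}=o(1/\LL t)$ for every $\theta\in E$.
\end{theorem}

All four theorems rest on a comparison that allows general weights and normings. The {\em critical value} of a series whose terms decrease in $\epsilon$ is the infimum of the $\epsilon>0$ for which it converges.

\begin{theorem}\label{th5}
Let $X$ be $H$-valued, and let $w_n=\ell(n)/n$ with $\ell$ positive and slowly varying. Let $c_n>0$ be such that $c_n/\sqrt n$ is nondecreasing and
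\begin{equation}\label{wlln}
n\,\ep[|X|^2\wedge c_n^2]=o(c_n^2).
\end{equation}
Let $R_n$ be the covariance of $XI\{|X|\le c_n\}$, and put
$$P_n(\epsilon)=\pr\{\overline T_n\ge\epsilon c_n\},\qquad Q_n(\epsilon)=\pr\{V(nR_n)\ge\epsilon c_n\}.$$
\begin{itemize}
\item[(i)] If (\ref{jump}) fails, then $\sum w_nP_n(\epsilon)=\infty$ for every $\epsilon>0$.
\item[(ii)] If (\ref{jump}) holds, then $\sum w_nP_n(\epsilon)$ and $\sum w_nQ_n(\epsilon)$ converge for the same $\epsilon>0$. If their critical value $\epsilon_0$ lies in $(0,\infty)$, then for some $\epsilon_1\in(0,\epsilon_0)$,
\begin{equation}\label{comp}
\sum_{n=1}^\infty w_n\sup_{\epsilon\ge\epsilon_1}|P_n(\epsilon)-Q_n(\epsilon)|<\infty .
\end{equation}
\item[(iii)] One may always replace $\overline T_n$ by $T_n$ in (i). One may do so in (ii) if $S_n/c_n\to0$ in probability and $\limsup c_{2n}/c_n<2$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
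If $a>0$, or $a=0$ and $b\ge2$, then (\ref{mom}) implies (\ref{tail}). In all other cases every $\kappa\in(0,1]$ occurs in Theorem \ref{th1}, since $yG(y)$ may have any finite limit. For an example inside the gap of Theorem B, let $u_j=e^{j^2}$ and take a symmetric $X$ with $G=1/u_j$ on $[u_{j-1},u_j)$. Then $\liminf yG(y)=0$ and $\limsup yG(y)=1$. For $a=b=0$ the ratio $\Lambda(\epsilon)/J_{1/2}(s)$ has no limit. For $a=0$, $b=-1/2$, however, (\ref{rate}) holds with $\kappa=1$, so (\ref{tail}) is not necessary at the endpoint. For $b<-1/2$, (\ref{mom}) and (\ref{comp}) show that $\Lambda$ stays bounded.
\end{remark}

\begin{remark}\rm
If $\ep X=0$ and $\ep X^2=\sigma^2$, then (\ref{cn}) gives $c_n\sim\sigma\phi(n)$, and (\ref{jump}) is the last condition in (\ref{mom}). So this norming, which is of the type used by Feller and Klass, makes (\ref{tail}) superfluous. With $a=b=0$, (\ref{jump}) also holds for symmetric $X$ with $\pr(|X|>x)\sim x^{-2}/\log x$. It can even hold when $\ep\log|X|=\infty$. Indeed, $\pr(|X|>c_n)\le2/(n\LL n)$ for symmetric $X$ and $n\ge n_0$. So it suffices that $\pr(|X|>x)$ takes only values $p_j$ with $\sum1/\LL(1/p_j)<\infty$, wherever the atoms are placed.
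\end{remark}

\begin{remark}\rm
For $w_n=1/n$ and $c_n/\sqrt n\nearrow\infty$, (\ref{jump}) implies (\ref{wlln}) by dominated convergence. Thus Theorem \ref{th5}(ii) applies whenever $\limsup|S_n|/c_n<\infty$ a.s. Einmahl and Li (2005, 2008) identified this $\limsup$, for regular $c_n$, as the critical value of a Gaussian series; (\ref{comp}) describes the behaviour at the critical value. For vectors with $\ep|X|^2=\infty$ we give this reduction but do not evaluate the Gaussian series.
\end{remark}

\begin{remark}\rm
Einmahl (1989) showed that (\ref{tail}) characterizes the Darling--Erd\H os theorem, and Dierickx and Einmahl (2018) found a shifted limit law when the limit in (\ref{tail}) is positive. The factor $\kappa$ is the analogue of that shift. Tail conditions on the top eigenspace also occur in upper and lower class tests; see Einmahl (2021).
\end{remark}

Section 2 contains the Gaussian computations and a Tauberian argument. Section 3 proves a dimension-free normal approximation, and Section 4 deduces the theorems. We write $y_n=\LL n$. The letter $C$ stands for positive constants that may change from line to line, and $N,N_j$ are independent standard normal variables.

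\section{Gaussian cases.}

In the two propositions of this section, $X$ is $H$-valued with $\ep X=0$, $\ep|X|^2<\infty$ and $\lambda_1=\sigma^2=1$, and $Q_n$ is formed with $c_n=\phi(n)$.

\begin{proposition}\label{p21}
The critical value of $\sum w_nQ_n(\epsilon)$ is $\sqrt r$. If $\beta=b+d/2\ge0$, then as $\epsilon\searrow\sqrt r$,
\begin{equation}\label{glap}
\sum_{n=1}^\infty w_nQ_n(\epsilon+a_n(\epsilon))=A\int_1^\infty y^{\beta-1}e^{-sy}f(y)\,dy+o(J_\beta(s)).
\end{equation}
On the real line, $\Lambda_0(\epsilon)\sim AJ_{b+1/2}(s)$ for $b\ge-1/2$.
\end{proposition}

\begin{proposition}\label{p22}
For $\beta\ge0$ and $0\le\kappa<\infty$, (\ref{flim}) is equivalent to
\begin{equation}\label{abel}
\lim_{s\searrow0}\frac1{J_\beta(s)}\int_1^\infty y^{\beta-1}e^{-sy}f(y)\,dy=\kappa .
\end{equation}
\end{proposition}

For $\nu=2$ the reflection principle gives $\Psi(x)=2\sum_{k\ge0}(-1)^k\pr\{|N|\ge(2k+1)x\}$. Differentiating, we have for both values of $\nu$
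\begin{equation}\label{psi}
-\Psi'(x)\sim x\Psi(x)\sim\nu\sqrt{2/\pi}\,e^{-x^2/2}\quad(x\to\infty),\qquad\sup_{x>0}x^3|\Psi'(x)|<\infty .
\end{equation}
Two lemmas are needed. The first is the tail formula of Zolotarev (1961) for a varying covariance. The second is used in Sections 3 and 4.

\begin{lemma}\label{l21}
Let $R$ be the covariance of $X$. Let $R_n=R-D_n$ be covariance operators with $D_n\ge0$ and $\|D_n\|\to0$, and let $x_n\to\infty$. With $F(u)=\pr(\chi_d^2\ge u)$,
$$\frac{\pr\{V(R_n)\ge x_n\}}{F(x_n^2)}=\nu K\int e^{-x_n^2\langle D_n\theta,\theta\rangle/2}\,d\theta+o(1).$$
\end{lemma}

\noindent{\bf Proof.} The eigenvalues of $R_n$, in decreasing order, satisfy $\lambda_j-\|D_n\|\le\lambda_{nj}\le\lambda_j$. Let $\delta_{n1}\le\cdots\le\delta_{nd}$ be the eigenvalues of the form $\langle D_nu,u\rangle$ on $E$, where it coincides with the form of $I-R_n$. For $u\in E$, $v\perp E$ and $0<\eta<1$,
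$$\langle(I-R_n)(u+v),u+v\rangle\ge(1-\eta)\langle D_nu,u\rangle+(1-\lambda_{d+1}-\|D_n\|/\eta)|v|^2 .$$
So the min-max principle gives, for large $n$,
\begin{equation}\label{eig}
(1-\eta)\delta_{nj}\le1-\lambda_{nj}\le\delta_{nj},\qquad j\le d .
\end{equation}

Let $W_n$ be a Wiener process with covariance $R_n$. Then $|W_n(1)|^2$ has the law of $\alpha_n\chi_d^2+Z_n$, where $\alpha_n=\sum_{j\le d}\lambda_{nj}\theta_j^2$ and $Z_n=\sum_{j>d}\lambda_{nj}N_j^2$. Here $\theta$ is uniform on the unit sphere of $\mathbb R^d$, and $\theta$, $\chi_d^2$, $(N_j)$ are independent. We have $Z_n\le Z=\sum_{j>d}\lambda_jN_j^2$ and $Z_n\to Z$ a.s. Recall that
\begin{equation}\label{chi}
F(u)\sim\frac{(u/2)^{d/2-1}e^{-u/2}}{\Gamma(d/2)}\quad(u\to\infty),\qquad\lim_{q\to1}\sup_{v\ge0}|e^{-qv}-e^{-v}|=0 .
\end{equation}
With (\ref{eig}) this yields, almost surely,
$$\frac{F((x_n^2-Z_n)/\alpha_n)}{F(x_n^2)}=e^{Z/2}\exp\Big\{-\frac{x_n^2}2\sum_{j\le d}\delta_{nj}\theta_j^2\Big\}+o(1).$$
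Fix $\gamma>1/2$ with $2\gamma\lambda_{d+1}<1$. The left side is at most $F(x_n^2-Z)/F(x_n^2)\le Ce^{\gamma Z}$, which is integrable. Since $\ep e^{Z/2}=K$, taking expectations settles the case $\nu=1$.

Let $\nu=2$. L\'evy's inequality gives the upper bound. For the lower bound let $\zeta$ be the first time that $|W_n|=x_n$, put $\xi=W_n(\zeta)$, and let $\xi'$ be an independent copy of $W_n(1)$. On $\{\zeta<1\}$, the conditional probability that $|W_n(1)|\ge x_n$ is at most $\pr\{2\langle\xi,\xi'\rangle+|\xi'|^2\ge0\mid\xi\}$.

Let $\Pi_n$ project on the first $d$ eigenvectors of $R_n$. If $|\Pi_n\xi|^2\ge x_n$, the last probability is $1/2+o(1)$ uniformly, because $\langle\xi,\xi'\rangle$ is conditionally centered normal with variance at least $\lambda_{nd}x_n$, while $\ep|\xi'|^2\le\operatorname{tr}R$. By L\'evy's inequality for $(I-\Pi_n)W_n$,
$$\pr\{\zeta<1,\ |\Pi_n\xi|^2<x_n\}\le2\pr\{Z\ge x_n^2-x_n\}\le Ce^{-\gamma(x_n^2-x_n)}=o(F(x_n^2)).$$
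Hence $\pr\{|W_n(1)|\ge x_n\}\le(1/2+o(1))\pr\{V(R_n)\ge x_n\}+o(F(x_n^2))$, as required. $\Box$

\begin{lemma}\label{l22}
Let $R\ne0$ be any covariance operator with $\operatorname{tr}R\le1/256$. Put $t=\|R\|^{-1/2}$ and $Q(u)=\pr\{V(R)\ge u\}$. For $1/2\le u\le v\le2$ and an absolute constant $C$,
$$e^{-5t^2(v-u)}\le\frac{Q(v)}{Q(u)}\le e^{-t^2(v-u)^2/2},\qquad Q(u)-Q(v)\le C(v-u).$$
\end{lemma}

\noindent{\bf Proof.} Let $\Phi$ be the standard normal distribution function and $z(u)=\Phi^{-1}(\pr\{V(R)\le u\})$. By Ehrhard's inequality $z$ is concave, and by the Gaussian isoperimetric inequality $z(v)\ge z(u)+t(v-u)$; see Lifshits (1995) for both. Doob's inequality gives $z(1/4)\ge0$. This proves the upper bound on the ratio for all $v\ge u\ge1/4$. In particular $Q(1/2)\le e^{-t^2/32}$.

Projection on a top eigenvector gives $z(u)\le tu$. So on $[1/2,2]$ concavity yields $z'(u)\le z(u)/(u-1/4)\le2t$ a.e. Since $\Phi'(z)/(1-\Phi(z))\le z+1$ for $z\ge0$, and $t\ge16$, we get $-Q'/Q\le2t(2t+1)\le5t^2$ there. The other two bounds follow. $\Box$

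\pf{Proof of Proposition \ref{p21}:} Tail moments are nonincreasing, and $u^q\ge u-(q-1)$ for $0\le u\le1\le q$. Therefore
\begin{equation}\label{slow}
f(qy)\ge f(y)-(q-1),\qquad q,y\ge1 .
\end{equation}
Lemma \ref{l21} applies with
$$\langle D_n\theta,\theta\rangle=\ep\langle X,\theta\rangle^2I\{|X|>c_n\}+\langle\mu_n,\theta\rangle^2,\qquad|\mu_n|\le\ep|X|^2/c_n .$$
For fixed $\epsilon$ and large $n$ we have $\pr\{\lambda_{n1}N^2\ge2\epsilon^2y_n\}\le Q_n(\epsilon)\le CF(2\epsilon^2y_n)$. Thus $Q_n(\epsilon)=(\log n)^{-\epsilon^2+o(1)}$, and the critical value is $\sqrt r$.

Put $z_n=\LL c_n$. Then $z_n=y_n+O(1)$ and $z_{n+1}-z_n\sim1/(n\log n)$. As $n\to\infty$ and $\epsilon\searrow\sqrt r$, (\ref{pert}) gives
$$(\epsilon+a_n(\epsilon))^2y_n=\epsilon^2y_n+2\tau\sqrt r+o(1)\sim rz_n .$$
The sequence $x_n$ in Lemma \ref{l21} is arbitrary, so that lemma and (\ref{chi}) give, in this double limit,
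$$w_nQ_n(\epsilon+a_n(\epsilon))=\big(Af(z_n)+o(1)\big)\frac{y_n^{\beta-1}e^{-sy_n}}{n\log n}.$$
The last fraction is asymptotic to the integral of $y^{\beta-1}e^{-sy}$ over either of $[z_{n-1},z_n]$ and $[z_n,z_{n+1}]$. By (\ref{slow}), $f\le f(z_n)+o(1)$ on the first interval and $f\ge f(z_n)-o(1)$ on the second. Also $\int_1^\infty y^{\beta-1}e^{-sy}dy\sim J_\beta(s)\to\infty$, so finitely many terms are negligible. Summing over $n$ gives both inequalities in (\ref{glap}). The same computation with $H=\mathbb R$, $D_n=0$ and $f\equiv1$ gives the assertion on $\Lambda_0$. $\Box$

\pf{Proof of Proposition \ref{p22}:} If $\beta=0$, the integral equals $\int_1^{1/s}f(y)y^{-1}dy+O(1)$, and the equivalence is immediate. Let $\beta>0$. Then (\ref{flim}) implies (\ref{abel}) by dominated convergence.

Conversely, (\ref{abel}) and Karamata's Tauberian theorem (Bingham, Goldie and Teugels, 1987, Theorem 1.7.1) give $\int_1^yu^{\beta-1}f(u)du=(\kappa+o(1))y^\beta/\beta$. For fixed $q>1$, the averages of $f$ with weight $u^{\beta-1}$ over $[y,qy]$ and over $[y/q,y]$ therefore tend to $\kappa$. By (\ref{slow}), the first is at least $f(y)-(q-1)$ and the second is at most $f(y)+(q-1)$. Let $y\to\infty$ and then $q\searrow1$. $\Box$

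\section{Truncation and comparison.}

This section has two results. The first is a normal approximation whose error is a Lyapunov ratio plus a Gaussian tail at a strictly higher level. The second controls the centering.

\begin{proposition}\label{p31}
There are absolute constants $C$ and $\delta\in(0,1)$ with the following property. Let $Y,Y_1,\ldots,Y_n$ be i.i.d.\ in $H$ with mean zero, covariance $R$ and $\ep|Y|^3<\infty$. Let $U$ be the variable $T_n$ formed from the $Y_i$. If $x>0$ and $x^2\ge256\,n\ep|Y|^2$, then
$$\big|\pr\{U\ge x\}-\pr\{V(nR)\ge x\}\big|\le C\frac{n\ep|Y|^3}{x^3}+C\,\pr\{V(nR)\ge(1+\delta)x\}.$$
\end{proposition}

For real sums ($H=\mathbb R$, $\nu=1$) this follows from Nagaev's nonuniform Berry--Esseen bound (Petrov, 1995, Chapter 5). Applying that bound to truncated variables is a classical device; see, for example, Einmahl and Li (2008). For maxima and vectors we use Lindeberg's method.

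\begin{proposition}\label{p32}
In the setting of Theorem \ref{th5}, assume (\ref{jump}) and that $S_n/c_n\to0$ in probability. Put
$$\Delta_n=n|\mu_n|/c_n,\qquad\pi_n=n\pr(|X|>c_n/2).$$
Let $1<\alpha<2$ and let $L\ge1$ be slowly varying. Suppose that each large $n$ satisfies $c_{2n}\le\alpha c_n$ or $L(n)\pi_n\ge1$. Then $\Delta_n\to0$ and $\sum w_n\Delta_n/L(n)<\infty$.
\end{proposition}

We first record two lemmas.

\begin{lemma}\label{l31}
Let $\xi_1,\ldots,\xi_n$ be independent centered vectors in $H$, and suppose that the covariance of their sum has operator norm at most $B$. For all $y>0$ and an absolute constant $C$,
$$\pr\Big\{\max_{k\le n}\Big|\sum_{i\le k}\xi_i\Big|\ge2\Big(\sum_{i\le n}\ep|\xi_i|^2\Big)^{1/2}+y\Big\}\le e^{-y^2/(3B)}+\frac C{y^3}\sum_{i\le n}\ep|\xi_i|^3 .$$
\end{lemma}

\noindent{\bf Proof.} This is a special case of the Fuk--Nagaev inequality of Einmahl and Li (2008, Section 3). $\Box$

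\begin{lemma}\label{l32}
Let $w_n=\ell(n)/n$ with $\ell$ positive and slowly varying, and let $c_n/\sqrt n$ be positive and nondecreasing. Put $\rho_n=n\ep[1\wedge|X|^3/c_n^3]$. Then (\ref{jump}) implies $\sum w_n\rho_n<\infty$. In particular, (\ref{jump}) is unchanged when $c_n$ is multiplied by a positive constant.
\end{lemma}

\noindent{\bf Proof.} For $x\ge0$ let $m=\#\{n:c_n<x\}$. If $n>m$, then $x/c_n\le\sqrt{(m+1)/n}$. By Karamata's theorem on sums of regularly varying sequences,
$$\sum_n\ell(n)\Big(1\wedge\frac{x^3}{c_n^3}\Big)\le\sum_{n\le m}\ell(n)+(m+1)^{3/2}\sum_{n>m}\frac{\ell(n)}{n^{3/2}}\le C+C\sum_n\ell(n)I\{c_n<x\}.$$
Put $x=|X|$ and take expectations. $\Box$

\pf{Proof of Proposition \ref{p31}:} We may assume $x=1$ and $R\ne0$. Let $W$ be a Wiener process with covariance $R$, independent of the $Y_i$. Realize $V=V(nR)$ as $|W(n)|$ or $\sup_{u\le n}|W(u)|$, and write $Q(u)=\pr(V\ge u)$ and $Z_i=W(i)-W(i-1)$. Put
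$$t=(n\|R\|)^{-1/2},\quad\rho=n\ep|Y|^3,\quad p=e^{-t^2/192},\quad h=p^{1/12},\quad m=\lceil h^{-3}\rceil .$$

{\em Step 1: reductions.} Call a walk of length $n$ {\em mixed} if its $i$th step is a prescribed one of $Y_i$, $Z_i$, $0$. We have $\ep|Z_i|^3\le3(\ep|Y|^2)^{3/2}\le3\ep|Y|^3$. By Lemma \ref{l31} with $y=1/8$, a mixed walk reaches norm $1/4$ with probability at most $p+C\rho$. Together with L\'evy's inequality, this proves the proposition when $\rho\ge p$.

Since $Q(2)\ge\pr(|N|\ge2t)$, the proposition is also trivial when $t$ is below any given absolute constant. So assume that $\rho<p$ and that $t$ is large. Then
\begin{equation}\label{mixed}
\pr\{\text{a given mixed walk reaches norm }1/4\}\le Cp .
\end{equation}
Moreover $p>\rho\ge t^{-3}n^{-1/2}$, whence $n\ge m$. The points $k_j=\lfloor jn/m\rfloor$, $0\le j\le m$, cut $[0,n]$ into blocks of length at most $2n/m$. For $\nu=2$, let $U^*$ and $V^*$ be the maxima of the two norms over these points only. For $\nu=1$, let $U^*=U$ and $V^*=V$.

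{\em Step 2: replacement.} We show that for $1/2\le u\le1$,
\begin{equation}\label{lind}
\pr(U^*\ge u+h)\le\pr(V^*\ge u)+C\rho,\qquad\pr(V^*\ge u+h)\le\pr(U^*\ge u)+C\rho .
\end{equation}
Choose a smooth radial $\psi:H\to[0,1]$ with $\psi(y)=1$ for $|y|\le u$, $\psi(y)=0$ for $|y|\ge u+h$, and $\|D^k\psi\|\le Ch^{-k}$ for $k\le3$. Let $\chi(\xi_1,\ldots,\xi_m)$ be $1-\psi(\xi_m)$ if $\nu=1$ and $1-\prod_j\psi(\xi_j)$ if $\nu=2$. We evaluate $\chi$ at the positions of a walk at times $k_1,\ldots,k_m$. It suffices to show that exchanging one step $Y_i$ for $Z_i$ changes its expectation by at most $C\rho/n$.

Let $\xi_j$ be the position at time $k_j$ of the walk with steps $Y_1,\ldots,Y_{i-1},0,Z_{i+1},\ldots,Z_n$. Put
$$\chi_i(y)=\chi\big((\xi_j+yI\{k_j\ge i\})_{j\le m}\big),$$
and let $e_i(y)$ be the remainder of its second order Taylor expansion at $0$. We always have $|e_i(y)|\le C(m/h)^3|y|^3\le Cp^{-1}|y|^3$. If all $|\xi_j|<1/4$, then $\chi_i$ vanishes on $\{|y|\le1/4\}$, and so $|e_i(y)|=\chi_i(y)\le64|y|^3$.

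The vectors $Y_i$ and $Z_i$ have the same mean and covariance and are independent of $(\xi_j)$. So the Taylor polynomials cancel in expectation, and (\ref{mixed}) gives
$$|\ep\chi_i(Y_i)-\ep\chi_i(Z_i)|\le(64+Cp\cdot p^{-1})(\ep|Y_i|^3+\ep|Z_i|^3)\le C\rho/n .$$
This proves (\ref{lind}).

{\em Step 3: between the grid points.} This step is needed only for $\nu=2$. Let $O_j$ be the largest norm of the partial sums of the $Y_i$ within the $j$th block, and put $\omega=e^{-t^2/(24h)}$. Lemma \ref{l31} with $y=u/2$ and $B=2/(mt^2)$ gives
$$\pr(O_j\ge u)\le\omega+C\rho/(mu^3),\qquad u\ge h .$$
Let $U_j$ be the maximum obtained when the steps in the $j$th block are set to zero. It is independent of $O_j$, and $U\le U_j+O_j$. If $U\ge1$ and $U^*<1-h$, then some $O_j\ge h$. So by (\ref{mixed}),
\begin{align*}
\pr(U\ge1,\ U^*<1-h)&\le\sum_{j\le m}\big[\pr(O_j\ge\tfrac12)+\pr(O_j\ge h)\pr(U_j\ge\tfrac12)\big]\\
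&\le2m\omega+C\rho(1+ph^{-3})\le2m\omega+C\rho .
\end{align*}
For $W$, L\'evy's inequality and Gaussian concentration on each block give
$$\pr(V\ge1+2h,\ V^*<1+h)\le2m\omega .$$
Since $t$ is large, $m\omega\le\pr(|N|\ge2t)\le Q(2)$.

{\em Step 4: conclusion.} Steps 2 and 3 yield
$$Q(1+2h)-C\rho-2Q(2)\le\pr(U\ge1)\le Q(1-2h)+C\rho+2Q(2).$$
By Lemma \ref{l22}, applied to $nR$,
$$Q(1-2h)-Q(1+2h)\le20t^2h\,Q(1-2h)\le20t^2h\,e^{5t^2(\delta+2h)}Q(1+\delta).$$
Because $h=e^{-t^2/2304}$, the coefficient of $Q(1+\delta)$ is bounded in $t$ when $\delta=10^{-5}$. $\Box$

\pf{Proof of Proposition \ref{p32}:} By (\ref{wlln}), truncation and Chebyshev's inequality, $(S_n-n\mu_n)/c_n\to0$ in probability. Hence $\Delta_n\to0$.

Since $|\mu_n|\le|\mu_{2n}|+c_{2n}\pr(|X|>c_n)$, the case $c_{2n}\le\alpha c_n$ gives
$$\Delta_n\le(\alpha/2)\Delta_{2n}+2L(n)\pi_n .$$
The same holds trivially if $L(n)\pi_n\ge1\ge\Delta_n$. Iterating, we get for large $n$
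$$\Delta_n\le2\sum_{j\ge0}(\alpha/2)^jL(2^jn)\pi_{2^jn}.$$
Choose $\eta>0$ with $2^\eta\alpha<2$. Potter's bounds for slowly varying functions and the monotonicity of $c_n$ give, for $n\ge2$,
$$\frac{w_n}{L(n)}L(2^jn)\pi_{2^jn}\le C2^{\eta j}\sum_{2^j(n-1)<i\le2^jn}\ell(i)\pr(|X|>c_i/2).$$
Sum over $n$, using Lemma \ref{l32}, and then over $j$. $\Box$

\section{Proofs of the Theorems.}

\subsection{The comparison theorem.}

\noindent{\bf Proof of Theorem \ref{th5}:} (i) Suppose that the series converges for some $\epsilon$, with or without centering. Let a tilde denote symmetrization. L\'evy's inequality gives
$$\pr\{\max_{k\le n}|\widetilde X_k|>2\epsilon c_n\}\le2\pr\{|\widetilde S_n|>2\epsilon c_n\}\le4P_n(\epsilon).$$
By (\ref{wlln}), $n\pr(|\widetilde X|>2\epsilon c_n)\to0$. So for large $n$ the left side is at least
$$\tfrac12n\pr(|\widetilde X|>2\epsilon c_n)\ge\tfrac14n\pr(|X|>3\epsilon c_n).$$
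Now (\ref{jump}) follows from Lemma \ref{l32}.

(ii) Fix $\epsilon_1>0$. By (\ref{wlln}), Proposition \ref{p31} applies to $Y=XI\{|X|\le c_n\}-\mu_n$ and $x=\epsilon c_n$ for all large $n$ and all $\epsilon\ge\epsilon_1$. The truncation changes the probability by at most $n\pr(|X|>c_n)\le\rho_n$, and $n\ep|Y|^3\le8c_n^3\rho_n$. Hence, with $C$ depending on $\epsilon_1$,
\begin{equation}\label{key}
|P_n(\epsilon)-Q_n(\epsilon)|\le C\rho_n+CQ_n((1+\delta)\epsilon),\qquad\epsilon\ge\epsilon_1 .
\end{equation}
Here $\sum w_n\rho_n<\infty$ by Lemma \ref{l32}. For fixed $\epsilon$, Lemma \ref{l22} and (\ref{wlln}) show that $Q_n((1+\delta)\epsilon)=o(Q_n(\epsilon))$. So the two series converge together. If $0<\epsilon_0<\infty$, choose $\epsilon_1<\epsilon_0<(1+\delta)\epsilon_1$. Then $\sum w_nQ_n((1+\delta)\epsilon_1)<\infty$, and (\ref{key}) gives (\ref{comp}).

(iii) The first assertion was proved in (i). For the second, Proposition \ref{p32} with $L=1$ gives $\Delta_n\to0$ and $\sum w_n\Delta_n<\infty$. Clearly
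\begin{equation}\label{sand}
P_n(\epsilon+\Delta_n)\le\pr\{T_n\ge\epsilon c_n\}\le P_n(\epsilon-\Delta_n).
\end{equation}
Lemma \ref{l22} gives $|Q_n(\epsilon\pm\Delta_n)-Q_n(\epsilon)|\le C\Delta_n/\epsilon$ for large $n$ and $\epsilon\ge\epsilon_1$. Applying (\ref{key}) with $\epsilon_1/2$ at the points $\epsilon\pm\Delta_n$, we obtain (\ref{key}) for $T_n$, with $\rho_n+\Delta_n$ and $\delta/2$ in place of $\rho_n$ and $\delta$. The rest of the proof of (ii) is unchanged. $\Box$

\subsection{The direct parts.}

\noindent{\bf Proof of the direct parts of Theorems \ref{th1} and \ref{th4}:} Take $\sigma=1$ and $c_n=\phi(n)$. Since $\ep X=0$ and $\ep|X|^2<\infty$, (\ref{wlln}) and the conditions in Theorem \ref{th5}(iii) hold. The sum of $nw_n$ over $\{n:\phi(n)<x\}$ is of exact order $x^2(\log x)^a(\LL x)^{b-1}$. So (\ref{jump}) is equivalent to (\ref{momH}).

Assume (\ref{momH}). By Proposition \ref{p21}, $\epsilon_0=\sqrt r$. By (\ref{pert}), $\epsilon+a_n(\epsilon)\ge\epsilon_1$ when $n$ is large and $\epsilon>\sqrt r$ is close to $\sqrt r$. Thus (\ref{comp}) gives
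$$\Lambda(\epsilon)=\sum_{n=1}^\infty w_nQ_n(\epsilon+a_n(\epsilon))+O(1),$$
and (\ref{lap}) follows from (\ref{glap}). If (\ref{flim}) holds, Proposition \ref{p22} gives $\Lambda(\epsilon)/J_\beta(s)\to\kappa A$. The case $H=\mathbb R$ is (\ref{rate}). $\Box$

\pf{Proof of the direct part of Theorem \ref{th2}:} Since $g(c_n)=1/(ny_n)$ for $n\ge n_0$, the sequence $c_n$ increases. Then (\ref{cn}) shows that $c_n^2/n$ is nondecreasing and tends to infinity. If $m$ is a median of $X$, weak symmetrization gives
$$\ep[X^2\wedge c_n^2]\le4\ep[(X_1-X_2)^2\wedge c_n^2]+2m^2,$$
so (\ref{wlln}) holds.

Let $X_i'=X_iI\{|X_i|\le c_n\}$. The variables $(X_1'-X_2')^2$ and $(X_1-X_2)^2\wedge c_n^2$ lie in $[0,4c_n^2]$, and they agree when $|X_1|,|X_2|\le c_n/2$. Their means are $2R_n$ and $c_n^2/(ny_n)$. Therefore
$$\Big|\frac{nR_n}{c_n^2}-\frac1{2y_n}\Big|\le4\pi_n .$$
By (\ref{psi}), the map $v\mapsto\Psi(\epsilon/\sqrt v)$ is Lipschitz with constant $C\epsilon^{-2}$. So
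$$|Q_n(\epsilon)-\Psi(\epsilon\sqrt{2y_n})|\le C\epsilon^{-2}\pi_n .$$
Under (\ref{jump}), $\sum w_n\pi_n<\infty$ by Lemma \ref{l32}. Hence $\epsilon_0=\sqrt r$, and Theorem \ref{th5}(ii) provides $\epsilon_1\in(0,\sqrt r)$ with
\begin{equation}\label{final}
\sum_{n=1}^\infty w_n\sup_{\epsilon\ge\epsilon_1}\big|P_n(\epsilon)-\Psi(\epsilon\sqrt{2y_n})\big|<\infty .
\end{equation}
The series in (\ref{univ}) is therefore $\Lambda_0(\epsilon)+O(1)$, and Proposition \ref{p21} proves (\ref{univ}).

Suppose in addition that $S_n/c_n\to0$ in probability. We have $g(3c/2)\le\frac49g(c)+\pr(|X_1-X_2|>c)$. So $c_{2n}>\frac32c_n$ implies
$$\frac1{2ny_{2n}}=g(c_{2n})\le\frac4{9ny_n}+\frac{2\pi_n}n ,$$
and then $40y_n\pi_n\ge1$ if $n$ is large. Proposition \ref{p32} with $\alpha=3/2$ and $L(n)=40y_n$ gives $\Delta_n\to0$ and $\sum w_n\Delta_n/y_n<\infty$. By (\ref{psi}), for large $n$ and all $\epsilon\ge\epsilon_1$,
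$$\big|\Psi((\epsilon\pm\Delta_n)\sqrt{2y_n})-\Psi(\epsilon\sqrt{2y_n})\big|\le C\Delta_n/y_n .$$
In view of (\ref{sand}), (\ref{final}) holds for $T_n$ with a slightly larger $\epsilon_1<\sqrt r$. This gives (\ref{univ}) for $T_n$. $\Box$

\subsection{The converse parts.}

The divergence statement of Theorem \ref{th2} is contained in Theorem \ref{th5}(i) and (iii), whose hypotheses were just checked without using (\ref{jump}).

In Theorem \ref{th4}, suppose that $\Lambda(\epsilon)/J_\beta(s)\to\kappa A$. By (\ref{pert}), $\sum w_n\pr\{T_n\ge B\phi(n)\}<\infty$ for some $B$, so Theorem \ref{th5} gives (\ref{momH}). Then (\ref{lap}) holds, and Proposition \ref{p22} gives (\ref{flim}). For the last assertion, let $\gamma(y)$ be the largest eigenvalue on $E$ of the form $ry\sigma^{-2}\ep\langle X,\theta\rangle^2I\{|X|>\exp(e^y)\}$. Then
$$e^{-\gamma(y)}\le f(y)\le\int e^{-\gamma(y)\theta_1^2}\,d\theta ,$$
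so $f(y)\to1$ exactly when $\gamma(y)\to0$.

Finally, let $X$ be an arbitrary real variable satisfying (\ref{rate}). By Theorem \ref{th4} it is enough to prove (\ref{mom}), and here we follow Zhang (2006). As above, $\sum w_n\pr\{|S_n|\ge B\phi(n)\}<\infty$ for some $B$. Let $Y_i=\widetilde X_iI\{|\widetilde X_i|\le M\}$. Since $2Y_i-\widetilde X_i$ has the law of $\widetilde X_i$,
$$\pr\Big\{\Big|\sum_{i\le n}Y_i\Big|\ge2B\phi(n)\Big\}\le2\pr\{|\widetilde S_n|\ge2B\phi(n)\}\le4\pr\{|S_n|\ge B\phi(n)\}.$$
By Theorem \ref{th5} and Proposition \ref{p21}, the series for the $Y_i$ with norming $\phi(n)$ has critical value $(r\ep Y_1^2)^{1/2}$. So $r\ep Y_1^2\le4B^2$ for every $M$, and $\sigma_0^2=\ep X^2$ is finite.

The law of large numbers and $\sum w_n=\infty$ force $\ep X=0$, and Theorem \ref{th5} gives (\ref{momH}). The critical value of $\sum w_n\pr\{T_n\ge\epsilon\sigma\phi(n)\}$ is therefore $\sqrt r\,\sigma_0/\sigma$. By (\ref{pert}), $\Lambda$ would be infinite just above $\sqrt r$ if $\sigma_0>\sigma$, and bounded there if $\sigma_0<\sigma$. Both contradict (\ref{rate}), so $\sigma_0=\sigma$. $\Box$

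\subsection{The constant term.}

\noindent{\bf Proof of Theorem \ref{th3}:} Take $\sigma=1$ and $c_n=\phi(n)$, and write
$$\Lambda(\epsilon)-\Lambda_0(\epsilon)=\sum_nw_n\big[\pr\{T_n\ge\epsilon c_n\}-Q_n(\epsilon)\big]-\sum_nw_n\big[\Psi(\epsilon\sqrt{2y_n})-Q_n(\epsilon)\big].$$
Each term has a limit as $\epsilon\searrow\sqrt r$, by monotonicity. So the first sum has a finite limit, by (\ref{comp}) for $T_n$.

The terms of the second sum are nonnegative, because $R_n\le1$. For large $n$ we have $Q_n(\epsilon)=\Psi(\epsilon\sqrt{2y_n/R_n})$. Since $-\Psi'(x)/\Psi(x)\sim x$, the $n$th term lies between two positive constant multiples of
$$\frac{y_n^{b-1/2}e^{-sy_n}}{n\log n}\min\{1,y_n(1-R_n)\},$$
uniformly for $0\le s\le1$. Here $1-R_n=G(z_n)+O(1/n)$, with $z_n=\LL c_n$ as before. By dominated convergence and Fatou's lemma, the second sum has a finite limit if
\begin{equation}\label{int}
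\int_1^\infty y^{b-1/2}\min\{1,yG(y)\}\,dy<\infty,
\end{equation}
and it tends to $+\infty$ otherwise.

As $G$ is nonincreasing and $b\ge-1/2$, the part of this integral over $[y/2,y]$ is at least a positive constant times $\min\{1,yG(y)\}$. So (\ref{int}) forces $yG(y)\to0$, and it is equivalent to $\int_1^\infty y^{b+1/2}G(y)\,dy<\infty$. By Fubini's theorem this is the condition $\ep[X^2(\LL|X|)^{b+3/2}]<\infty$. $\Box$

\end{document}
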